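\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\cyc}[1]{\langle #1\rangle}

\title[The dual complex and top cohomology of Hurwitz spaces]{The dual complex and the top cohomology of Hurwitz spaces via cyclic words}
\author{Claude}
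\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hurwitz space $\cH_{d,g}$ of simply branched covers of the line and the dual complex of its compactification by admissible covers. We describe the top rational homology of both in terms of cyclic words. The dual complex is rationally acyclic exactly when $d=2$ or there are six branch points. For $d\geq 3$ its homology grows exponentially with $g$, at a rate which is asymptotically the largest possible as $d\to\infty$. We also prove that the top Betti number of $\cH_{d,g}$ equals the Hurwitz number up to a factor polynomial in $g$. This last result holds for every finite group and every invariant generating set of at least two involutions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cH_{d,g}$ be the moduli stack of simply branched degree $d$ covers of a smooth genus zero curve by a smooth connected complex curve of genus $g$. Such a cover has $n=2g+2d-2$ branch points, and we assume $n\geq 4$. The stack $\cH_{d,g}$ is smooth of dimension $n-3$ and has affine coarse space, so its rational cohomology vanishes above degree $n-3$. It has a normal crossings compactification $\overline{\cH}_{d,g}$ by admissible covers \cite{HM,ACV}. We write $\Delta_{d,g}$ for the dual complex of the boundary divisor.

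The cohomology of Hurwitz spaces has mostly been studied in low degrees, where it stabilizes. We consider the opposite end: is there cohomology in the top degree and in the top weight, and how much? Our first result decides when the dual complex has rational homology.

\begin{mainthm}\label{thm:A}
The reduced rational homology of $\Delta_{d,g}$ is concentrated in degree $n-4$. It vanishes if and only if $d=2$ or $(d,g)\in\{(3,1),(4,0)\}$.
\end{mainthm}

We also estimate the size of this homology.

\begin{mainthm}\label{thm:B}
For $d\geq 3$, put $\gamma_d=\liminf_{g\to\infty}\big(\dim\widetilde H_{n-4}(\Delta_{d,g};\Q)\big)^{1/n}$. Then
\[
\binom d2^{1/2}\leq\gamma_d\leq\binom d2
\qquad\text{and}\qquad
\lim_{d\to\infty}\gamma_d\Big/\binom d2=1 .
\]
\end{mainthm}

By Deligne's theory of weights \cite{Deligne}, in the form given for stacks in \cite[Theorem 5.8]{CGP},
\begin{equation}\label{eq:weights}
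\widetilde H_{k-1}(\Delta_{d,g};\Q)\cong \operatorname{Gr}^W_{2n-6}H^{2n-6-k}(\cH_{d,g};\Q).
\end{equation}
Theorems \ref{thm:A} and \ref{thm:B} therefore describe the top-weight quotient of $H^{n-3}(\cH_{d,g};\Q)$. For the whole of this group we prove a sharper and more general estimate.

Let $G$ be a finite group and let $X\subset G$ be a conjugation-invariant generating set of involutions. Let $\cH_n(G,X)$ be the stack of connected $G$-covers of a genus zero curve with $n$ unordered branch points and local monodromies in $X$. The \emph{Hurwitz number} $h_n$ is the number of isomorphism classes of such covers with a given branch locus. For even $n$ it has the order of magnitude of $|X|^n$. When $X$ is the set of transpositions in $S_d$, we recover $\cH_{d,g}$.

\begin{mainthm}\label{thm:C}
There is an absolute constant $\kappa$ with the following property. If $|X|\geq 2$, then for all even $n$ which are sufficiently large in terms of $G$,
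\[
n^{-\kappa}\,h_n\leq\dim H^{n-3}(\cH_n(G,X);\Q)\leq h_n .
\]
In particular, $\dim H^{n-3}(\cH_{d,g};\Q)=\binom d2^{\,n-O(\log n)}$ for each fixed $d\geq 3$.
\end{mainthm}

Let $\mathrm{CHur}^X_{G,n}$ be the space of pointed connected covers of the disc studied by Ellenberg--Venkatesh--Westerland \cite{EVW}. Its homology vanishes above degree $n-1$. The next statement applies to the spaces which govern the Cohen--Lenstra moments of imaginary quadratic function fields, where $G$ is a generalized dihedral group.

\begin{maincor}\label{cor:D}
If $|X|\geq 2$, then $n^{-\kappa}|X|^n\leq \dim H_{n-1}(\mathrm{CHur}^X_{G,n};\Q)\leq |X|^n$ for all sufficiently large odd $n$.
\end{maincor}

\begin{rem*}
The orbifold Euler characteristic of a Hurwitz space is exponentially large, but this gives no information about a particular degree or weight. The space $\M_g$ has a still larger Euler characteristic, and yet its rational cohomology vanishes in its virtual cohomological dimension \cite{CFP,MSS}.
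\end{rem*}

\subsection*{Homology classes as cyclic words}
Listing the cells of $\Delta_{d,g}$ requires knowing the braid orbits on tuples of permutations with arbitrary cycle types. We avoid this problem by intersecting homology classes with the covers whose branch points lie on a circle. The monodromy of such a cover is a cyclic word in $X$. Theorem \ref{thm:words} identifies $H_{n-3}(\cH_n(G,X);\Q)$ with a space of cyclic words built from the primitive elements of a braided tensor algebra. It identifies the cohomology of the dual complex with the subspace built from iterated brackets of letters.

\subsection*{Attaching tails}
Suppose the target curve has three additional marked points. The moduli space then carries a unit which has a zero or a pole along every boundary divisor. Twisting by a generic power of this unit moves all cohomology into the middle degree, and semicontinuity bounds the top Betti number from below.

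To return to the unmarked space, we replace each marked point by a \emph{tail}. This is a cycle in a space of $O(\log n)$ nearby branch points with trivial total monodromy. We choose the tails so that their positions can be recovered from almost every cyclic word in which they occur. Attaching them therefore loses only a negligible part of the homology (Proposition \ref{prop:attach}). The lower bounds in Theorems \ref{thm:B} and \ref{thm:C} both rest on this construction.

\subsection*{Related work}
Chan--Galatius--Payne \cite{CGP} used the dual complex of $\overline{\M}_g$ to prove exponential growth for the top-weight cohomology of $\M_g$. Fullarton--Putman \cite{FP} found large top-degree cohomology in moduli spaces of curves with level structures. For Hurwitz spaces, the skeleton of the space of admissible covers was related to tropical covers by Cavalieri--Markwig--Ranganathan \cite{CMR}. The closest work to Theorems \ref{thm:A} and \ref{thm:B} is that of Brandt--Chan--Kannan \cite{BCK}, who describe boundary complexes for abelian covers and apply them to pointed hyperelliptic curves. The concentration statement in Theorem \ref{thm:A} is a general property of affine varieties \cite{Payne}.

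Homological stability for Hurwitz spaces is proved in \cite{EVW} and by Landesman--Levy \cite{LL}. Ellenberg--Tran--Westerland \cite{ETW} and Kapranov--Schechtman \cite{KS} express the homology of braid groups with tensor power coefficients through quantum shuffle algebras, and we use the top-degree case of this description. It gives exponential upper bounds for Betti numbers. We are not aware of earlier lower bounds for the top-degree or top-weight cohomology of $\cH_{d,g}$ as $g$ grows.

Several of our tools have classical models. Brackets on the invariants of the squared braiding appear in work of Pareigis \cite{Pareigis}, and cyclic Lie words in work of Kontsevich \cite{Kontsevich}. Kharchenko \cite{Kharchenko} counts multilinear primitive elements for diagonal braidings. The vanishing theorem for generic twists is standard; see \cite{EV}.

\subsection*{Further questions}
Our results leave three points open.
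\begin{itemize}
\item \textit{Order of growth}: The proof gives $\kappa=9000$, which we have not tried to optimize. Is the top Betti number of $\cH_{d,g}$ comparable to $h_n/n^3$, the order of its orbifold Euler characteristic?
\item \textit{Weights}: We do not determine $\gamma_d$ for any fixed $d$. Is it strictly smaller than $\binom d2$?
\item \textit{Monodromy}: Our tails are built from squares of involutions. Does Theorem \ref{thm:C} extend to arbitrary conjugacy classes?
\end{itemize}

\section{Words and brackets}\label{sec:words}

This section sets up the algebra used in the rest of the paper. We fix $G$ and $X$ as in the introduction and put $v=|X|$. Vector spaces and homology groups are over $\Q$ unless stated otherwise.

\subsection{Cyclic words}
We enlarge the alphabet $X$ by three letters $z_1,z_2,z_3$, called \emph{marks}. Let $T$ be the free associative algebra on the enlarged alphabet, and let $V\subset T$ be the span of $X$.

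The \emph{product} $\bar w\in G$ of a word $w$ is the ordered product of its letters from $X$. Its \emph{parity} $|w|\in\Z/2$ is the number of these letters modulo $2$. An element of $T$ is \emph{homogeneous} if all of its words have the same product and parity. The group $G$ acts on $T$ by conjugating the letters of $X$ and fixing the marks. We write this action as $p\mapsto{}^gp$. For homogeneous $p$ and $q$, set
\[
\sigma(p\otimes q)=(-1)^{|p||q|}\;{}^{\bar p}q\otimes p,\qquad \theta(p)={}^{\bar p}p .
\]
With the braiding $\sigma$, the algebra $T$ is a braided Hopf algebra in which every letter is primitive. Let $\Prim\subset T$ be its space of primitive elements.

\begin{defn}
The space of \emph{cyclic words} is the quotient of the vector space $T$ by the relations
\[
pq\sim(-1)^{|p||q|}qp,\qquad {}^gp\sim p\quad(g\in G),
\]
for homogeneous $p,q$. We write $\cyc p$ for the class of $p$.
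\end{defn}

\begin{defn}
For $0\leq t\leq 3$, a word has \emph{type} $(m,t)$ if it consists of the marks $z_1,\dots,z_t$, each used once, and of $m$ letters from $X$ which generate $G$ and have product $1$. Let $M_{m,t}$ be the space of $G$-coinvariants of the span of these words. Let $C_{m,t}$ be its image in the space of cyclic words, and put
\[
Z_{m,t}=C_{m,t}\cap\cyc{\Prim\cdot V}.
\]
\end{defn}

The components of the coproduct are sums of composites of $\sigma$. Hence $\Prim$ is graded by length, by product, by the number of occurrences of each mark, and by the subgroup which the letters generate. In particular, $Z_{m,t}$ is the image of the type $(m,t)$ part of $\Prim\cdot V$.

\subsection{The bracket}
Let $\av=\frac1{|G|}\sum_{i=1}^{|G|}\theta^i$ be the projection of $T$ onto the $\theta$-invariants. Define a bilinear operation on $T$ by
\[
[p,q]=\av\big(pq-(-1)^{|p||q|}\;{}^{\bar p}q\;p\big)
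\]
for homogeneous $p,q$. It is the usual supercommutator if $\bar p=\bar q=1$, or if all the letters involved commute in $G$.

Let $L\subset T$ be the smallest subspace which contains $V$ and is closed under the bracket. It is stable under $G$, and $\theta$ fixes each of its elements. For $a\in X$ we have $a^2=\frac12[a,a]$. Thus $L$ contains every Lie polynomial in the \emph{squares} $a^2$, which are even and have product $1$.

\begin{lem}\label{lem:invariance}
Let $p,q,r$ be homogeneous and fixed by $\theta$, and put $\epsilon=(-1)^{|p||q|}$.
\begin{enumerate}
\item We have $[{}^{\bar p}q,p]=-\epsilon\,[p,q]$.
\item If $\bar p\bar q\bar r=1$, then
$\cyc{[p,q]\,r}=\cyc{pqr}-\epsilon\cyc{{}^{\bar p}q\;p\,r}=\cyc{p\,[q,r]}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $p$ and $q$ are fixed by $\theta$, we have $\theta(pq)={}^{\bar p\bar q\bar p^{-1}}p\;{}^{\bar p}q$. Therefore $[{}^{\bar p}q,p]=\av({}^{\bar p}q\;p-\epsilon\,\theta(pq))$, which gives (1).

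If $\bar s\bar r=1$, then conjugation by $\bar r$ gives $\cyc{\theta(s)r}=\cyc{s\,\theta(r)}=\cyc{sr}$. So the operator $\av$ may be dropped from $\cyc{[p,q]r}$, and likewise from $\cyc{p[q,r]}$. Conjugating by $\bar p^{-1}=\bar q\bar r$ and then rotating, we find
\[
\cyc{{}^{\bar p}q\;p\,r}=\cyc{q\,p\;{}^{\bar q}r}=\epsilon(-1)^{|q||r|}\cyc{p\;{}^{\bar q}r\;q}.
\]
This proves (2).
\end{proof}

If $p$ and $q$ are iterated brackets of letters with $\bar p\bar q=1$, then $\cyc{pq}$ is described by a planar trivalent tree with labeled leaves and one distinguished edge. By Lemma \ref{lem:invariance}(2), moving the distinguished edge changes the class at most by a sign. We may therefore define
\[
\Lambda_n=C_{n,0}\cap\cyc{L\cdot V}=C_{n,0}\cap\cyc{L\cdot L}.
\]

We end the section with a count.

\begin{lem}\label{lem:count}
Let $Y$ be a nonempty finite set with a map $y\mapsto\bar y$ to $G$ such that $\bar y^2=1$ for all $y$. For large even $r$, at least $|Y|^r/(2|G|)$ tuples in $Y^r$ have product $1$ and contain every element of $Y$.
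\end{lem}

\begin{proof}
Let $N(g)$ be the number of tuples of length $r/2$ with product $g$. Reversing tuples shows that $N(g)=N(g^{-1})$. Thus $\sum_gN(g)^2\geq|Y|^r/|G|$ tuples of length $r$ have product $1$. At most $|Y|(|Y|-1)^r$ tuples omit an element of $Y$.
\end{proof}

\section{Hurwitz spaces and their boundary}\label{sec:hurwitz}

We now recall how the homology of $\cH_n(G,X)$ and of its dual complex is expressed through mapping class groups.

Let the standard generator $s_i$ of the braid group $B_n$ act on the span of the words of length $n$ by applying $-\sigma$ in positions $i,i+1$. On words in $X$ this is the Hurwitz action $(x,x')\mapsto(xx'x^{-1},x)$. Pure braids act without signs, since any two of their strands cross an even number of times. The full twist on an interval of strands applies $\theta$ to the corresponding subword.

The mapping class group $\Gamma_n$ of the sphere with $n$ unordered marked points is the quotient of $B_n$ by the full twist and by $s_1\cdots s_{n-1}s_{n-1}\cdots s_1$. On a word with product $1$, the first braid acts trivially and the second acts as conjugation by the first letter. Hence $M_{m,t}$ is a representation of $\Gamma_n$ for $n=m+t$. On this representation the operator
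\[
\rho=(-1)^{n-1}s_{n-1}\cdots s_1
\]
sends $xw$ to $(-1)^{|x||w|}wx$, where $x$ is the first letter. So $C_{m,t}$ is the space of $\rho$-coinvariants of $M_{m,t}$.

The group $\Gamma_n$ is the fundamental group of the aspherical orbifold $[\M_{0,n}/S_n]$. By the Riemann existence theorem,
\begin{equation}\label{eq:RET}
H_*(\cH_n(G,X))=H_*(\Gamma_n;M_{n,0}),\qquad h_n=\dim M_{n,0}.
\end{equation}
Lemma \ref{lem:count} with $Y=X$ gives
\begin{equation}\label{eq:hn}
\frac{v^n}{2|G|^2}\leq h_n\leq v^n\qquad\text{for large even }n.
\end{equation}

The stack of admissible $G$-covers is a normal crossings compactification of $\cH_n(G,X)$. Its map to $[\overline{\M}_{0,n}/S_n]$ is locally given by raising the boundary coordinates to powers \cite{ACV}. Let $\Delta_n(G,X)$ be the dual complex of its boundary. The isomorphism \eqref{eq:weights} holds in this generality.

A pants decomposition $\mathcal P$ of the $n$-pointed sphere determines a subgroup $A_{\mathcal P}\cong\Z^{n-3}$ of $\Gamma_n$, generated by Dehn twists.

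\begin{lem}\label{lem:tori}
The reduced cohomology of $\Delta_n(G,X)$ vanishes outside degree $n-4$. In that degree it is isomorphic to the sum, over all $\mathcal P$, of the images of the maps
\[
H_{n-3}(A_{\mathcal P};M_{n,0})\longrightarrow H_{n-3}(\Gamma_n;M_{n,0}).
\]
\end{lem}

\begin{proof}
The complex has dimension at most $n-4$, and the cohomology of $\cH_n(G,X)$ vanishes above degree $n-3$. The first claim follows from \eqref{eq:weights}.

A class in $H^{n-3}$ lies in $W_{2n-7}$ if and only if its iterated residues at all zero-dimensional strata vanish. These residues are its periods on small tori around the strata; see \cite{Deligne} and \cite[\S6]{CGP2}. The span of the tori in $H_{n-3}$ is thus dual to $\operatorname{Gr}^W_{2n-6}H^{n-3}$, and so it is isomorphic to $\widetilde H^{n-4}(\Delta_n(G,X))$.

By the local form of the branch map, these tori are, up to nonzero multiples, the components of the preimages of the tori around the zero-dimensional strata of $\overline{\M}_{0,n}$. The fundamental groups of the latter are the groups $A_{\mathcal P}$.
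\end{proof}

\section{Intersection with real configurations}\label{sec:real}

The goal of this section is the following description of top homology.

\begin{thm}\label{thm:words}
Let $m\geq 1$ and $n=m+t\geq 4$.
\begin{enumerate}
\item There is an isomorphism $H_{n-3}(\Gamma_n;M_{m,t})\cong Z_{m,t}$.
\item For $t=0$, it carries the subspace of Lemma \ref{lem:tori} onto $\Lambda_n$.
\end{enumerate}
In particular, $H_{n-3}(\cH_n(G,X))\cong Z_{n,0}$ and $\widetilde H^{n-4}(\Delta_n(G,X))\cong\Lambda_n$.
\end{thm}

\subsection{Configurations in the plane}
Let $T_k$ be the span of the words of length $k\geq 2$. Let $E_k$ be the set of configurations in the unordered configuration space $\Conf_k(\C)$ which lie on one horizontal line. It is a contractible closed submanifold of codimension $k-1$. We coorient it by the successive differences of the imaginary parts, with the points taken from left to right. Intersection with $E_k$ defines a map
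\[
\iota\colon H_{k-1}(B_k;T_k)\longrightarrow T_k .
\]

\begin{prop}[\cite{ETW}; see also \cite{KS}]\label{prop:FN}
The map $\iota$ is injective, and its image is $\Prim\cap T_k$.
\end{prop}

We recall the reason. The Fox--Neuwirth cells of $\Conf_k(\C)$ record the number of points on each horizontal line. The dual chain complex has top term $T_k$ in degree $k-1$, corresponding to $E_k$. In degree $k-2$ it has one copy of $T_k$ for each distribution $(i,k-i)$ of the points on two lines. The corresponding component of the differential is the signed sum of the braids lifting the $(i,k-i)$-unshuffles. Since $s_j$ acts by $-\sigma$, this is the $(i,k-i)$-component of the coproduct, up to an overall sign.

Let $\tau$ be a planar rooted binary tree with $k$ leaves. The leaves above an internal vertex $u$ form an interval, and we let $\theta_u\in B_k$ be the full twist on it. These twists generate a subgroup $A_\tau\cong\Z^{k-1}$. For a word $w\in X^k$, let $w_\tau$ be the average of its $A_\tau$-orbit. Then $w_\tau$ defines a class in $H_{k-1}(A_\tau;T_k)=T_k^{A_\tau}$.

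\begin{lem}\label{lem:toruswords}
Up to sign, $\iota$ sends the image of this class to the iterated bracket of the letters of $w$ prescribed by $\tau$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$. To $(\zeta_u)\in(S^1)^{k-1}$ assign the configuration whose $j$th point is
\[
\sum_u\pm\,\delta^{\operatorname{depth}(u)}\zeta_u .
\]
The sum runs over the vertices on the path from the root to the $j$th leaf, and the sign is negative where the path turns left. This torus has fundamental group $A_\tau$.

The imaginary parts of the points, modulo translation, are an invertible linear function of the numbers $\operatorname{Im}\zeta_u$. So the torus meets $E_k$ transversally, exactly at the points $\zeta\in\{\pm1\}^{k-1}$. Up to an overall sign, the local intersection number at $\zeta$ is $\operatorname{sgn}(\pi_\zeta)\prod_u\zeta_u$, where $\pi_\zeta$ is the permutation which orders the points from left to right.

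We reach $\zeta$ from $(1,\dots,1)$ by crossing the two blocks of strands at each vertex with $\zeta_u=-1$, starting at the leaves. The action of this braid, multiplied by $\operatorname{sgn}(\pi_\zeta)$, is the composite of the corresponding braidings $\sigma_u$ of blocks. The intersection is therefore $\pm\prod_u(1-\sigma_u)\,w_\tau$, with the factors applied from the leaves to the root.

Finally, $\theta_u$ commutes with all braids supported inside its interval or disjoint from it. We may thus average over $\theta_u$ immediately after applying $1-\sigma_u$. This gives the iterated bracket.
\end{proof}

\subsection{Configurations on the sphere}

\begin{proof}[Proof of Theorem \ref{thm:words}]
Put $M=M_{m,t}$, and view it as an $S_n$-equivariant local system on $\M_{0,n}$. Let $H=H_{n-3}(\M_{0,n};M)$, so that $H_{n-3}(\Gamma_n;M)\cong H^{S_n}$. Let $F\subset\M_{0,n}$ be the real chamber $x_1<\dots<x_{n-1}<x_n=\infty$. It is closed and contractible, so intersection with it gives a map $\iota_F\colon H\to M$.

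The space of ordered configurations of $n-1$ points in $\C$ is a principal bundle over $\M_{0,n}$ for the affine group. Since $\M_{0,n}$ has homotopy dimension $n-3$, sweeping a cycle by the circle of rotations gives an isomorphism
\begin{equation}\label{eq:sweep}
H^{S_{n-1}}\cong H_{n-2}(B_{n-1};M).
\end{equation}
The increasing horizontal configurations form a principal bundle over $F$ for the subgroup of maps $x\mapsto\alpha x+\beta$ with $\alpha>0$. This subgroup meets the circle of rotations once, transversally. Hence \eqref{eq:sweep} identifies $\iota_F$ with $\pm\iota$.

As a $B_{n-1}$-module, $M$ is a direct summand of $T_{n-1}\otimes T_1$. By Proposition \ref{prop:FN}, the map $\iota_F$ is therefore injective on $H^{S_{n-1}}$. It maps this space onto the image in $M$ of the type $(m,t)$ part of $\Prim\cdot T_1$.

The $n$-cycle $\gamma\in S_n$ preserves $F$. It changes the orientation of $F$, and hence its coorientation, by $(-1)^{n-1}$. On sections over $F$ it acts by the mapping class which rotates the marked points along a circle, namely $(s_{n-1}\cdots s_1)^{\pm1}$. Thus $\iota_F\circ\gamma=\rho^{\pm1}\circ\iota_F$.

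The norm $\sum_i\gamma^i$ maps $H^{S_{n-1}}$ onto $H^{S_n}$. The norm $\sum_i\rho^i$ identifies the coinvariants $C_{m,t}$ with the $\rho$-invariants of $M$. It follows that $\iota_F$ induces an isomorphism
\[
H^{S_n}\cong C_{m,t}\cap\cyc{\Prim\cdot T_1}.
\]

To finish (1), we must show that the last letter can be taken in $X$. Let $\Gamma'\subset\Gamma_n$ be the stabilizer of the last point. Let $M'\subset M$ be the $\Gamma'$-summand spanned by the words which end in a letter of $X$. The induced module $\operatorname{Ind}_{\Gamma'}^{\Gamma_n}M'$ is spanned by words together with a chosen position carrying a letter of $X$. Its map to $M$ is split by averaging over the $m$ choices of position. So $H_{n-3}(\Gamma';M')$ surjects onto $H_{n-3}(\Gamma_n;M)$, which proves (1).

For (2), every pants decomposition is equivalent under $\Gamma_n$ to one given by a planar rooted binary tree $\tau$ with $n-1$ leaves. The group $A_{\mathcal P}$ is then the quotient of $A_\tau$ by the twist at the root. The isomorphism \eqref{eq:sweep} takes the classes carried by $A_{\mathcal P}$ to those carried by $A_\tau$. By Lemma \ref{lem:toruswords}, their images span $C_{n,0}\cap\cyc{L\cdot V}=\Lambda_n$.
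\end{proof}

\section{Independence of tails}\label{sec:tails}

In this section we assume $v\geq 2$. We construct elements of $L$ which can be substituted for the marks, and we show that the substitution is injective on most cyclic words.

Fix distinct $a,b\in X$, and put $A=a^2$ and $B=b^2$.

\begin{defn}
Let $R\geq 2$, and let $D\geq 12R$ be even. Put $l=D/2-2R-2$, so that $l\geq 3R$. The \emph{tail} with parameters $(R,D)$ is
\[
y_{R,D}=\sum_{g\in G}{}^g\big[\ad_A^{2R}(B),\ \ad_B^{\,l}(A)\big].
\]
\end{defn}

The tail has length $D$, is even and $G$-invariant, and has product $1$. It is a Lie polynomial in squares, so it lies in $L$. It is also primitive, because squares are primitive and $\sigma$ acts on even elements with product $1$ as the ordinary flip.

Call a word \emph{almost constant} if all but two of its letters are equal to one another. Every word occurring in $y_{R,D}$ is a concatenation of two almost constant blocks, of lengths $4R+2$ and $2l+2$ in some order. We single out the word
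\[
u=\big(a^{2R}\,b^2\,a^{2R}\big)\big(b^{2l-2R}\,a^2\,b^{2R}\big).
\]
Call a word \emph{$R$-sparse} if it does not contain $R$ consecutive equal letters. We use the same term for words read cyclically.

\begin{lem}\label{lem:sync}
The word $u$ has nonzero coefficient in $y_{R,D}$. Let $w$ and $w'$ be $R$-sparse words of the same length, at least $D$, and let $u'$ be a word occurring in $y_{R,D}$. If a cyclic rotation of the positions carries $uw$ to $u'w'$, then this rotation is trivial.
\end{lem}

\begin{proof}
We prove the last claim for any concatenation $u'$ of two almost constant blocks of the lengths above. Write $uw$ around a circle of length $N\geq 2D$, with $u$ in positions $1,\dots,D$. Suppose that $u'$ occupies positions $s+1,\dots,s+D$, where $|s|\leq N/2$.

The first or the last $\min(|s|,D)$ letters of $u$ then form a subword of $w'$. The word $u$ begins and ends with $2R$ equal letters, and $w'$ is $R$-sparse. Hence $|s|<R$.

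An almost constant block cannot contain three copies of $a$ and three copies of $b$. In particular, it cannot contain either of the following subwords of $u$:
\begin{enumerate}
\item[(i)] the subword $b^2a^{2R}b$ in positions $2R+1,\dots,4R+3$;
\item[(ii)] the subword $ab^{2l-2R}a^2$ in positions $4R+2,\dots,D-2R$.
\end{enumerate}
If the long block of $u'$ comes first, it contains (i), since $s+2l+2\geq 4R+3$. So the short block comes first. If $s>0$, the short block contains (i). If $s<0$, the long block contains (ii). Therefore $s=0$.

The same argument shows that $u$ can only occur in the products ${}^g\big(\ad_A^{2R}(B)\ad_B^{\,l}(A)\big)$, with the factors in this order. Comparing the majority letters of the two blocks shows that $g$ fixes $a$ and $b$. Each such $g$ contributes the same coefficient $\binom{2R}{R}\binom lR$.
\end{proof}

\begin{prop}\label{prop:attach}
Let $1\leq t\leq 3$ and $R\geq 2$, and put $R_i=13^{i-1}R$. Put $D_i=12R_i$ for $i<t$, and let $D_t\geq 12R_t$ be even. Let $m\geq D_t$ and $n=m+D_1+\dots+D_t$. The substitution $z_i\mapsto y_{R_i,D_i}$ induces a linear map
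\[
\phi\colon C_{m,t}\longrightarrow C_{n,0}
\]
which is injective on the span of the $R$-sparse cyclic words. The substitution commutes with brackets, and $\phi(Z_{m,t})\subset Z_{n,0}$.
\end{prop}

\begin{proof}
The substitution is a $G$-equivariant algebra homomorphism which preserves product and parity. It therefore descends to cyclic words and commutes with $\sigma$, $\theta$ and the bracket. It sends letters to primitive elements, so it is a morphism of braided Hopf algebras. Hence $\phi(Z_{m,t})\subset Z_{n,0}$.

Taking $G$-coinvariants is exact, so for injectivity we may work modulo rotation only. We substitute for one mark at a time. An $R_i$-sparse cyclic word which contains $z_i$ once is, up to sign, uniquely of the form $z_iw$. By Lemma \ref{lem:sync}, the word $uw$ has no rotational symmetry, so it is a nonzero basis element modulo rotation. By the same lemma, it occurs in $y_{R_i,D_i}w$, and it does not occur in $y_{R_i,D_i}w'$ for any other $R_i$-sparse word $w'$. So the $i$th substitution is injective on the span of the $R_i$-sparse cyclic words.

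No word of a tail is constant. All the resulting cyclic words are therefore $(D_i+R_i)$-sparse. Since $D_i+R_i=R_{i+1}$ for $i<t$, we can continue with the next mark.
\end{proof}

\section{The top Betti number}\label{sec:betti}

We now prove Theorem \ref{thm:C}. The remaining ingredient is a lower bound in the presence of three marks.

\begin{lem}\label{lem:twist}
Let $U=\Conf_m(\C\smallsetminus\{0,1\})$ with $m\geq 1$. For every finite rank local system $\mathcal E$ of complex vector spaces on $U$, we have $\dim H_m(U;\mathcal E)\geq\operatorname{rank}\mathcal E$.
\end{lem}

\begin{proof}
After dualizing $\mathcal E$, it is enough to bound $H^m(U;\mathcal E)$. The space $U$ is the quotient of $\M_{0,m+3}$ by a free action of $S_m$. In particular $\chi(U)=(-1)^m$. Consider the unit
\[
f=\prod_{i<j}(x_i-x_j)^2\prod_ix_i(x_i-1)
\]
on $U$. Along a boundary divisor of $\overline{\M}_{0,m+3}$, some of the points $x_i$ collide with each other, or tend to $0$ or $1$, or tend to $\infty$. The function $f$ has a zero in the first two cases and a pole in the third.

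For $q\in\C^*$, let $\mathcal E_q$ be the tensor product of $\mathcal E$ with the pullback under $f$ of the rank one local system with monodromy $q$. For all but finitely many $q$, the monodromy of $\mathcal E_q$ around each boundary divisor does not have the eigenvalue $1$. For such $q$, the derived direct image of $\mathcal E_q$ on $\overline{\M}_{0,m+3}$ has zero stalks along the boundary. Hence
\[
H^*_c(\M_{0,m+3};\mathcal E_q)\cong H^*(\M_{0,m+3};\mathcal E_q).
\]
Since $\M_{0,m+3}$ is smooth and affine of dimension $m$, both sides are concentrated in degree $m$. Taking $S_m$-invariants gives the same conclusion on $U$. So $\dim H^m(U;\mathcal E_q)=\operatorname{rank}\mathcal E$ for generic $q$. This dimension is upper semicontinuous in $q$, and the lemma follows on setting $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:words}, the Betti number in question is $\dim Z_{n,0}$. This is at most $\dim M_{n,0}=h_n$.

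For the lower bound, decompose $M_{m,3}$ according to the positions of the marks. This exhibits it as induced from a representation of dimension $h_m$ of the subgroup of $\Gamma_{m+3}$ fixing three of the points. That subgroup is the fundamental group of the aspherical space $U$. Shapiro's lemma, Theorem \ref{thm:words} and Lemma \ref{lem:twist} give
\[
\dim Z_{m,3}\geq h_m .
\]

Given a large even $n$, apply Proposition \ref{prop:attach} with $t=3$, $R=\lceil4\log_vn\rceil$ and $D_3=12R_3$. Then $m=n-2196R$ is even and at least $D_3$. Cutting cyclic words at $z_3$, we see that the number of cyclic words of type $(m,3)$ which are not $R$-sparse is at most
\[
(m+1)(m+2)\cdot m\,v^{m-R+1}\leq v^{m+1}/n .
\]
This number bounds the dimension of the kernel of $\phi$. By \eqref{eq:hn}, for large $n$ we obtain
\begin{equation}\label{eq:final}
\dim Z_{n,0}\geq h_m-\frac{v^{m+1}}n\geq\frac{v^m}{4|G|^2}\geq n^{-8800}\,v^n .
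\end{equation}
Since $h_n\leq v^n$, the theorem holds with $\kappa=9000$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The homology of $\mathrm{CHur}^X_{G,n}$ is that of $B_n$ with coefficients in the span of the generating words in $X^n$. By Proposition \ref{prop:FN}, its degree $n-1$ part is the space of primitive elements in this span. This gives the upper bound.

In a word of type $(n+1,0)$, the first $n$ letters generate $G$, and their product determines the last letter. So $Z_{n+1,0}$ is a subquotient of this space of primitive elements, and the lower bound follows from \eqref{eq:final}.
\end{proof}

\section{Homology of the dual complex}\label{sec:dual}

From now on $G=S_d$ and $X$ is the set of transpositions, so that $v=\binom d2$. By Lemma \ref{lem:tori} and Theorem \ref{thm:words}, the reduced homology of $\Delta_{d,g}$ is concentrated in degree $n-4$, where it is dual to $\Lambda_n$. We first bound $\dim\Lambda_n$ from below, and then determine when it is zero.

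\subsection{Exponential growth}
Let $k\geq 0$ with $2k+2\leq d$. Let $Y_k\subset L$ be the set of elements
\[
[\cdots[[x_0^2,x_1],x_2],\dots,x_k],
\]
where $x_0,\dots,x_k$ are pairwise disjoint transpositions. These letters commute, so the brackets are supercommutators. The only word of this element which begins with a square is $x_0^2x_1\cdots x_k$. Hence $Y_k$ is a linearly independent set of elements of length $k+2$, it is permuted by $G$, and
\[
|Y_k|=\binom d2\binom{d-2}2\cdots\binom{d-2k}2 .
\]
Put $\lambda_0=1$. For $k\geq 1$, let $\lambda_k$ be the largest order of an element of $S_d$.

\begin{prop}\label{prop:growth}
For $d\geq 3$, we have $\gamma_d\geq(|Y_k|/\lambda_k)^{1/(k+2)}$.
\end{prop}

\begin{proof}
Let $r$ be large and even. Let $\Omega$ be the set of tuples $(p_1,\dots,p_r)\in Y_k^r$ which have product $1$ and whose letters generate $G$. By Lemma \ref{lem:count}, we have $|\Omega|\geq|Y_k|^r/(2|G|)$. Let $Q\subset C_{r(k+2),2}$ be the span of the classes
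\begin{equation}\label{eq:comb}
\big\langle[\cdots[[z_1,p_1],p_2],\dots,p_r]\;z_2\big\rangle,\qquad(p_1,\dots,p_r)\in\Omega .
\end{equation}

Let $\theta_j$ act on $\Omega$ by conjugating the first $j$ entries by their product. These operators commute with one another and with $G$. The part of the bracket in \eqref{eq:comb} which begins with $z_1$ is $z_1$ times the average of $p_1\cdots p_r$ under $\theta_1,\dots,\theta_r$. The products $p_1\cdots p_r$ are linearly independent. So $\dim Q$ is at least the number of orbits on $\Omega$ of the group generated by $G$ and the $\theta_j$.

On a given orbit, the order of $\theta_j$ divides the order of $\bar p_1\cdots\bar p_j$, which is at most $\lambda_k$. Each orbit thus has at most $|G|\lambda_k^r$ elements, and
\[
\dim Q\geq\frac1{2|G|^2}\Big(\frac{|Y_k|}{\lambda_k}\Big)^r .
\]

Given a large even $n$, apply Proposition \ref{prop:attach} with $t=2$ and $R=\lceil6\log_vn\rceil$. Choose $D_2$ between $12R_2$ and $12R_2+2(k+2)$ so that $n=D_1+D_2+r(k+2)$ with $r$ even. Then $r=n/(k+2)-O(\log n)$. The tails lie in $L$, so $\phi(Q)\subset\Lambda_n$.

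If $k\geq 1$, then no word of an element of $Y_k$ is constant or has three consecutive equal letters. All words in \eqref{eq:comb} are then $5$-sparse, and $\phi$ is injective on $Q$.

If $k=0$, the words in \eqref{eq:comb} consist of $r$ squares and two marks. At most $(r+1)r\,v^{r+1-R/2}=o(v^r)$ such cyclic words fail to be $R$-sparse. In both cases $\dim\Lambda_n\geq\frac12\dim Q$ for large $n$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The upper bound follows from $\dim\Lambda_n\leq v^n$. Proposition \ref{prop:growth} with $k=0$ gives $\gamma_d\geq v^{1/2}$. For large $d$, take $k=\lfloor d^{2/3}\rfloor$. Landau's theorem \cite{Landau} gives $\log\lambda_k\sim\sqrt{d\log d}$, so $\lambda_k^{1/(k+2)}\to1$. Moreover
\[
|Y_k|^{1/(k+2)}\geq\binom{d-2k}2^{(k+1)/(k+2)}=(1-o(1))\binom d2 .\qedhere
\]
\end{proof}

\subsection{Nonvanishing}

\begin{prop}\label{prop:nonzero}
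If $d\geq 3$ and $n\neq 6$, then $\Lambda_n\neq 0$.
\end{prop}

\begin{proof}
If a product of squares is still a product of squares after rotation by an odd number of letters, then it is constant. Rotations by an even number of letters introduce no signs. So the classes of nonconstant products of squares are indexed by $G$-orbits of necklaces of squares, and they are linearly independent. In all cases but one, we exhibit an element of $\cyc{L\cdot L}$ built from $n/2=g+d-1$ squares in which some orbit has a nonzero coefficient.

\emph{The case $d\geq 4$, $g\geq 1$.} Let $A_i$ be the square of the letter $(i\ i{+}1)$, and consider
\[
\big\langle[\cdots[\ad_{A_1}^{g+1}(A_2),A_3],\dots,A_{d-2}]\;A_{d-1}\big\rangle .
\]
The Lie polynomial is nonzero and does not involve $A_{d-1}$, so its words give distinct necklaces. These lie in distinct $G$-orbits, because only the identity preserves their common multiset of letters.

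\emph{The case $d\geq 5$, $g=0$.} Keep $A_2,\dots,A_{d-1}$ as above, but let $A_1$ be the square of $(1\,3)$. The only nontrivial permutation which preserves this set of squares exchanges $A_1$ and $A_2$ and fixes the others. Let $p$ be a left-normed bracket of $A_1,\dots,A_{d-2}$ which starts with $A_3$. Exactly one necklace in $pA_{d-1}$ has $A_3$ directly after $A_{d-1}$. Its orbit has coefficient $1$ in $\cyc{pA_{d-1}}$.

\emph{The case $d=3$, $g\neq 1,3$.} Let $a,b,c$ be the three transpositions, with squares $A,B,C$. For $g=0$, take $\cyc{AB}$. For even $g\geq 2$, take $\cyc{\ad_A^g(B)\,B}$, in which the orbit of $A^gB^2$ has coefficient $2$. For odd $g\geq 5$, take $\cyc{[\ad_A^{g-1}(B),B]\,C}$. Here the multiplicities $g-1,2,1$ are distinct, so the argument of the first case applies.

\emph{The case $(d,g)=(3,3)$.} The elements
\[
P_+=ab+bc+ca,\qquad P_-=ba+cb+ac
\]
are multiples of $[a,b]$ and $[b,a]$. Their products are inverse $3$-cycles, and $[P_+,P_-]=P_+P_--P_-P_+$. Put $J=[A,B]+[B,C]+[C,A]$ and
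\[
\xi=[J,A+B+C]\cdot[P_+,P_-].
\]
Both factors lie in $L$ and transform by the sign character of $S_3$. So $\xi$ is $G$-invariant, and it suffices to show that it is nonzero modulo rotation.

Every word of $\xi$ consists of three squares followed by two pairs of distinct letters. The word $aa\,bb\,aa\,ab\,cb$ has coefficient $2$ in $\xi$, and none of its nontrivial rotations has this form. Hence $\cyc\xi\neq 0$.
\end{proof}

\subsection{Six branch points}

\begin{prop}\label{prop:six}
If $d=4$, then $\Lambda_6=0$.
\end{prop}

\begin{proof}
Write $L_k$ for the length $k$ part of $L$. A trivalent tree with six leaves has either a vertex with two leaves on each branch, or an edge with three leaves on each side. By Lemma \ref{lem:invariance}(2), it is enough to show that the classes with product $1$ in $\cyc{[L_2,L_2]\,L_2}$ and in $\cyc{L_3L_3}$ vanish.

\emph{The first tree.} The space $L_2$ is spanned by the squares and by the elements $P_h$, where $h\neq1$ is an even permutation and $P_h$ is the sum of all two-letter words with product $h$. For three such elements with product $1$, Lemma \ref{lem:invariance}(2) gives
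\begin{equation}\label{eq:tripod}
\cyc{[p,q]\,r}=\cyc{pqr}-\cyc{{}^{\bar p}q\;p\,r}.
\end{equation}
This expression is invariant under cyclic permutations of $p,q,r$. There are three cases.

Suppose that $p,q,r$ are all squares. Then \eqref{eq:tripod} is alternating in $p,q,r$. Three distinct transpositions in $S_4$ form a path, a star or a triangle. In each case some permutation exchanges two of them and fixes the third, so \eqref{eq:tripod} vanishes.

Suppose that exactly one is a square, say $(p,q,r)=(P_h,P_{h^{-1}},x^2)$. Some element of $S_4$ inverts $h$ and commutes with $x$. Indeed, the identity works if $h$ has order $2$. If $h$ is a $3$-cycle, we take a transposition in its support which is equal to $x$ or disjoint from $x$. This element carries one term of \eqref{eq:tripod} to the other.

Suppose that none is a square. After a cyclic permutation, $\bar p$ and $\bar q$ have the same order. The triples of products in the two terms of \eqref{eq:tripod} then have the same sequence of orders and generate the same subgroup. There are four possibilities:
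\begin{itemize}
\item $6$ triples with orders $(2,2,2)$;
\item $24$ triples with orders $(3,3,2)$;
\item $8$ constant triples with orders $(3,3,3)$;
\item $24$ nonconstant triples with orders $(3,3,3)$.
\end{itemize}
Each of these sets is a single $S_4$-orbit. For the two sets of size $24$, this holds because their triples generate the alternating group, whose centralizer is trivial. So the two terms of \eqref{eq:tripod} are conjugate, and they cancel.

\emph{The second tree.} By Lemma \ref{lem:invariance}(1), the space $L_3$ is spanned by the elements $\beta(x_1,x_2,x_3)=[[x_1,x_2],x_3]$. Such an element depends only on the orbit of the triple under $s_1$ and $\theta$. The sum of $\beta$ over any $B_3$-stable set of triples is zero, because the outer bracket applies $1-s_1s_2$ to a $B_3$-invariant tensor.

The triples with a given product which generate a given subgroup form a $B_3$-stable set. Its orbits under $s_1$ and $\theta$ are as follows.
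\begin{itemize}
\item If the product is a transposition $x$, there is one orbit with $x_1=x_2$, and at most one other orbit.
\item If the product is a $4$-cycle $h$, there are two orbits, according to whether $x_1$ and $x_2$ commute.
\end{itemize}
It follows that the part of $L_3$ with product $h$ is spanned by one element $p_h$, the value of $\beta$ on the commuting orbit. It satisfies ${}^gp_h=p_{ghg^{-1}}$. Likewise, the part with product $x$ is spanned by the elements $\beta(y,y,x)=Yx-xY$, where $y\in X$ and $Y=y^2+{}^x(y^2)$.

The elements $p_h$ are odd, and $h$ is conjugate to $h^{-1}$. Hence
\[
\cyc{p_hp_{h^{-1}}}=-\cyc{p_{h^{-1}}p_h}=-\cyc{p_hp_{h^{-1}}},
\]
and this class is zero. Finally, expanding and rotating gives
\[
\cyc{(Yx-xY)(Y'x-xY')}=\cyc{Y\,[Y',x^2]},
\]
which vanishes by the analysis of the first tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The concentration statement is part of Lemma \ref{lem:tori}. If $d=2$, the only word of length $n$ is $a^n$. Since $n$ is even, rotation gives $\cyc{a^n}=-\cyc{a^n}$, so $\Lambda_n=0$.

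If $d\geq 3$, then $n=6$ exactly when $(d,g)$ is $(3,1)$ or $(4,0)$. Proposition \ref{prop:nonzero} treats all other pairs, and Proposition \ref{prop:six} treats $(4,0)$. The surjection $S_4\to S_3$ sends transpositions to transpositions, so it induces a finite covering $\cH_{4,0}\to\cH_{3,1}$ of connected stacks. Pullback along it is injective on rational cohomology and is strictly compatible with weights. By \eqref{eq:weights}, the complex $\Delta_{3,1}$ is therefore rationally acyclic as well.
\end{proof}

\end{document}
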